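\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cpct}{\mathcal{K}}
\newcommand{\tc}{\mathcal{T}}
\newcommand{\bdd}{\mathcal{B}}
\newcommand{\fr}{\mathcal{F}}
\newcommand{\cb}{\mathcal{CB}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\mint}{\otimes_{\min}}
\newcommand{\hull}{\overline{\operatorname{co}}}
\newcommand{\dist}{\operatorname{dist}_{cb}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]

\title{Operator Compact Maps and\\ Operator Approximation Properties:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Webster showed that an operator space $V$ has the operator approximation
property exactly when every operator compact map into $V$ is a limit of
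finite rank maps in the completely bounded norm. We derive this from one
application of the scalar Hahn--Banach theorem. To each $x\in\cpct(V)$ we
attach a single operator compact map, and show that its distance from the
finite rank maps equals the least error with which finite rank maps on $V$
can reproduce $x$. The same argument gives Webster's companion theorem for
the strong operator approximation property.

\section{Introduction}

A Banach space has the approximation property when finite rank operators
approximate its identity map uniformly on compact sets.
Grothendieck~\cite{gro} found that this property is detected by compact
operators:

\begin{thm}\label{thm:gro}
A Banach space $X$ has the approximation property if and only if every
compact operator from a Banach space into $X$ is a norm limit of finite
rank operators.
\end{thm}

The usual proof of sufficiency (see~\cite[Section 1.e]{lt}) has three
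steps. One enlarges the given compact set, so that it becomes compact in
the norm whose unit ball is the larger set. One applies the hypothesis to
the inclusion of this new normed space in $X$. Finally, one trades the
functionals occurring in the approximating operator for functionals on $X$.

Effros and Ruan~\cite{er90} carried the approximation property over to
operator spaces. Write $\cpct$ for the compact operators on $\ell^2$ and
$\cpct(V)$ for the minimal tensor product $\cpct\mint V$.

\begin{defn}\label{defn:oap}
An operator space $V$ has the \emph{operator approximation property} if,
given $x_1,\dots,x_m\in\cpct(V)$ and $\varepsilon>0$, some bounded finite
rank map $\psi:V\to V$ satisfies
$\|x_i-(\id\otimes\psi)(x_i)\|<\varepsilon$ for every $i$.
\end{defn}

They asked for an analogue of Theorem~\ref{thm:gro}, and
Webster~\cite[Theorem 4.4]{web} supplied one, with his \emph{operator
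compact} maps in the role of compact operators. His proof passes through an
equivalence between operator spaces and certain $\cpct$-bimodules. It then
establishes a Hahn--Banach theorem for these bimodules, carries out the
three classical steps in that setting, and compares the notions of
compactness in the two categories. Ch\'avez-Dom\'inguez, Dimant and
Galicer~\cite{cdg24} have since extended the theorem to operator
$p$-compact maps, Webster's case being $p=\infty$. Their setting includes
vector-valued Schatten classes and a factorization theory for such
maps~\cite{cdg19,cdgrev}.

In this paper we give a proof which uses no bimodules and no factorization
theorem, and in which the compact set is never enlarged. An element
$x\in\cpct(V)$ defines a map from the trace class into $V$. Dividing out
its kernel gives an operator compact map $\varphi_x$, and we show directly
that
\[
  \inf_{\psi}\|x-(\id\otimes\psi)(x)\|=\inf_{u}\|\varphi_x-u\|_{cb},
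\]
where $\psi$ and $u$ run over the finite rank maps. Webster's theorem is an
immediate consequence.

The ingredients have precedents. The easy inequality in this formula is
Webster's~\cite[Proposition 2.1]{web}. The description of his hulls as
images of the matrix unit ball of the trace class is used
in~\cite{cdg19,cdg24}, and dividing out the kernel is a standard device for
$p$-compact operators~\cite{sk}. The subspace formed by the elements
$(\id\otimes\psi)(x)$ is central to Kraus's work on slice
maps~\cite{kraus}; see also~\cite[Section 2.9]{uz}. Evaluating a functional
along finite rank truncations is an idea used by J.~Johnson~\cite{joh} for
Banach spaces of operators. Our contribution is to combine these into the
formula above, which as far as we know is new.

Section 2 recalls operator compactness and constructs $\varphi_x$.
Section 3 proves the formula and the theorem. Section 4, which is not needed
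for the main result, treats the strong operator approximation
property~\cite[Theorem 5.9]{web} by the same method. No result
of~\cite{web} is assumed.

We now fix notation. Operator spaces are complex and complete. We write
$\otimes$ for the algebraic tensor product of spaces, $\mint$ for the
completed minimal tensor product, and $\varphi_k$ for the $k$th
amplification of a map $\varphi$. From the general theory~\cite{erbook} we
need the definitions of duals and quotients,
\[
  M_k(A^*)=\cb(A,M_k),\qquad M_k(A/N)=M_k(A)/M_k(N),
\]
and the estimate
$\|\varphi\otimes\psi\|\le\|\varphi\|_{cb}\|\psi\|_{cb}$ on minimal tensor
products. The space of bounded finite rank maps from $W$ to $V$ is denoted
$\fr(W,V)$. Its members are sums of maps $f(\cdot)v$ with $f\in W^*$ and
$v\in V$, and so are completely bounded. Distance in the completely bounded
norm is written $\dist$.

For $x\in A\mint V$ put
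\[
  \delta(x)=\inf\{\|x-(\id\otimes\psi)(x)\| : \psi\in\fr(V,V)\}.
\]
Since $M_m(\cpct)\cong\cpct$, the elements in Definition~\ref{defn:oap} can
be replaced by their direct sum. Thus $V$ has the operator approximation
property if and only if $\delta(x)=0$ for all $x\in\cpct(V)$.

Let $e_{ij}$ be the matrix units of $\cpct$, and let $\tc=\cpct^*$ be the
trace class. The coordinate functionals $\tau_{ij}(a)=a_{ij}$ span a dense
subspace of $\tc$. Set
\[
  P_n(a)=\sum_{i,j\le n}\tau_{ij}(a)e_{ij},\qquad
  t_n=\sum_{i,j\le n}e_{ij}\otimes\tau_{ij}\in M_n(\tc)\subseteq\cpct(\tc).
\]
The map $P_n$ is the compression to the top left $n\times n$ corner, so
$\|t_n\|=\|P_n\|_{cb}=1$. For $x\in\cpct(V)$ and $\sigma\in\tc$ we have, in
norm,
\begin{equation}\label{eq:trunc}
  (P_n\otimes\id)(x)\to x,\qquad \sigma\circ P_n\to\sigma,
\end{equation}
because the operations involved are contractive and eventually fix each
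finitely supported matrix.

\section{Operator Compactness}

Each $x\in\cpct(V)$ determines a map
\[
  \theta_x:\tc\to V,\qquad \theta_x(\sigma)=(\sigma\otimes\id)(x).
\]
The same formula, with $\sigma\in M_k(\tc)=\cb(\cpct,M_k)$, gives its $k$th
amplification. Hence $\|\theta_x\|_{cb}\le\|x\|$. The $k$th level of the
closed absolutely matrix convex hull of $x$ is
\[
  \hull_k(x)=\overline{\{(\sigma\otimes\id)(x):
  \sigma\in M_k(\tc),\ \|\sigma\|\le1\}}\subseteq M_k(V).
\]
Webster admits only finitely supported $\sigma$. This gives the same
closure, as one sees by replacing $\sigma$ with $\sigma\circ P_n$ and
using~\eqref{eq:trunc}.

\begin{defn}\label{defn:oc}
A map $\varphi\in\cb(W,V)$ is \emph{operator compact} if there is an
$x\in\cpct(V)$ such that, for every $k$, the map $\varphi_k$ sends the unit
ball of $M_k(W)$ into $\hull_k(x)$.
\end{defn}

\begin{example}\label{eg:test}
Given $x\in\cpct(V)$, let $W_x=\tc/\ker\theta_x$, with quotient map $q$, and
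define
\[
  \varphi_x:W_x\to V,\qquad \varphi_x\circ q=\theta_x .
\]
An element of the open unit ball of $M_k(W_x)$ lifts to the unit ball of
$M_k(\tc)$, so $(\varphi_x)_k$ sends it into $\hull_k(x)$. By continuity the
same holds for the closed ball. Thus $\varphi_x$ is operator compact.
\end{example}

The easy half of the theorem comes from the following estimate.

\begin{lemma}\label{lem:easy}
If $\varphi$ and $x$ are as in Definition~\ref{defn:oc}, then
$\dist(\varphi,\fr(W,V))\le\delta(x)$.
\end{lemma}

\begin{proof}
Let $\psi\in\fr(V,V)$. If $v=(\sigma\otimes\id)(x)$ with $\sigma$ in the
unit ball of $M_k(\tc)$, then
\[
  \|v-\psi_k(v)\|
  =\|(\sigma\otimes\id)(x-(\id\otimes\psi)(x))\|
  \le\|x-(\id\otimes\psi)(x)\|.
\]
This bound extends by continuity to all $v\in\hull_k(x)$. Therefore
$\|\varphi-\psi\circ\varphi\|_{cb}\le\|x-(\id\otimes\psi)(x)\|$, and
$\psi\circ\varphi$ has finite rank.
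\end{proof}

\section{The Operator Approximation Property}

For the maps of Example~\ref{eg:test}, the estimate just proved is an
equality.

\begin{prop}\label{prop:formula}
For every operator space $V$ and every $x\in\cpct(V)$,
\[
  \delta(x)=\dist(\varphi_x,\fr(W_x,V)).
\]
\end{prop}

\begin{proof}
In view of Lemma~\ref{lem:easy}, we need only show that
$\delta(x)\le\|\varphi_x-u\|_{cb}$ for each $u\in\fr(W_x,V)$.

The number $\delta(x)$ is the distance from $x$ to a linear subspace. So the
Hahn--Banach theorem gives $\omega\in\cpct(V)^*$ with $\|\omega\|\le1$,
$\omega(x)=\delta(x)$, and $\omega((\id\otimes\psi)(x))=0$ for all
$\psi\in\fr(V,V)$. For $v\in V$ define $\omega_v\in\tc$ by
$\omega_v(a)=\omega(a\otimes v)$. If $g\in V^*$ and $\psi=g(\cdot)v$, then
\[
  g(\theta_x(\omega_v))=\omega((\id\otimes\psi)(x))=0;
\]
the first equality is clear for elementary tensors in place of $x$, and
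extends by linearity and continuity. As $g$ is arbitrary,
$\omega_v\in\ker\theta_x$. That is, $q(\omega_v)=0$.

Put $w_n=(\id\otimes q)(t_n)$, so that $\|w_n\|\le1$. If $u=f(\cdot)v$ with
$f\in W_x^*$, then by~\eqref{eq:trunc}
\[
  \omega((\id\otimes u)(w_n))
  =\sum_{i,j\le n}\omega_v(e_{ij})f(q(\tau_{ij}))
  =f(q(\omega_v\circ P_n))\to f(q(\omega_v))=0 .
\]
By linearity, $\omega((\id\otimes u)(w_n))\to0$ for every $u\in\fr(W_x,V)$.
On the other hand,
\[
  (\id\otimes\varphi_x)(w_n)=\sum_{i,j\le n}e_{ij}\otimes\theta_x(\tau_{ij})
  =(P_n\otimes\id)(x)\to x .
\]
Subtracting, we obtain
\[
  \delta(x)=|\omega(x)|
  =\lim_n\bigl|\omega\bigl((\id\otimes(\varphi_x-u))(w_n)\bigr)\bigr|
  \le\|\varphi_x-u\|_{cb}. \qedhere
\]
\end{proof}

\begin{thm}[Webster]\label{thm:main}
The following are equivalent for an operator space $V$:
\begin{enumerate}
\item[(i)] $V$ has the operator approximation property.
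\item[(ii)] For every operator space $W$, each operator compact map
$W\to V$ is a limit of finite rank maps in the completely bounded norm.
\end{enumerate}
\end{thm}

\begin{proof}
If (i) holds then $\delta$ vanishes on $\cpct(V)$, and
Lemma~\ref{lem:easy} gives (ii). If (ii) holds, it applies to each
$\varphi_x$ by Example~\ref{eg:test}. Proposition~\ref{prop:formula} then
gives $\delta(x)=0$ for all $x\in\cpct(V)$, which is (i).
\end{proof}

Webster's operator compact \emph{sets} are closed by definition, so one
might require in Definition~\ref{defn:oc} that the image of each closed unit
ball be closed. The theorem also holds under this reading, because
$\varphi_x$ meets the requirement. Indeed, the unit ball of
$\cb(\cpct,M_k)$ is compact in the topology of pointwise convergence. On
this ball the map $\sigma\mapsto(\sigma\otimes\id)(x)$ is continuous into
the norm topology, as one sees by approximating $x$ with finite sums of
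elementary tensors. Its range is therefore closed, and so $(\varphi_x)_k$
maps the closed unit ball onto $\hull_k(x)$.

\section{The Strong Operator Approximation Property}

The \emph{strong operator approximation property}~\cite{er90} is obtained
from Definition~\ref{defn:oap} by allowing $x_i\in\bdd(H_i)\mint V$ for
arbitrary Hilbert spaces $H_i$. Taking direct sums again, it says that
$\delta(x)=0$ for every $H$ and every $x\in\bdd(H)\mint V$. The matching
class of maps goes back to Saar; see~\cite[Section 5]{web}.

\begin{defn}
A map $\varphi\in\cb(W,V)$ is \emph{completely compact} if for each
$\varepsilon>0$ there is a finite dimensional subspace $F\subseteq V$ such
that $\varphi_k(w)$ is within $\varepsilon$ of $M_k(F)$ for all $k$ and all
$w$ in the unit ball of $M_k(W)$.
\end{defn}

For any operator space $A$ and any $y\in A\mint V$, the formulas of
Section 2 define $\theta_y:A^*\to V$, the quotient $W_y=A^*/\ker\theta_y$,
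and the induced map $\varphi_y:W_y\to V$. This map is completely compact.
To see this, choose a finite dimensional $F\subseteq V$ and
$y'\in A\otimes F$ with $\|y-y'\|<\varepsilon$. For $\sigma$ in the unit
ball of $M_k(A^*)$, the matrix $(\sigma\otimes\id)(y)$ is within $\|y-y'\|$
of $(\sigma\otimes\id)(y')\in M_k(F)$, and we pass to the quotient as in
Example~\ref{eg:test}. The remark on closed images at the end of Section 3
applies to $\varphi_y$ as well.

\begin{lemma}\label{lem:general}
Suppose there are finite rank complete contractions $P_n:A\to A$ such that
$P_n(a)\to a$ and $\sigma\circ P_n\to\sigma$ in norm for all $a\in A$ and
$\sigma\in A^*$. Then $\delta(y)\le\dist(\varphi_y,\fr(W_y,V))$ for every
$y\in A\mint V$.
\end{lemma}

\begin{proof}
For each $n$ write $P_n=\sum_r\tau_r(\cdot)a_r$, a finite sum, and put
$t_n=\sum_r a_r\otimes\tau_r$. The natural map $A\mint A^*\to\cb(A,A)$ is
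isometric~\cite[Section 8.1]{erbook}, so $\|t_n\|\le1$. Both limits
in~\eqref{eq:trunc} hold for $A$, the first because it holds on elementary
tensors and the maps $P_n\otimes\id$ are contractions. These are the only
properties of $\cpct$ used to bound $\delta(x)$ in the proof of
Proposition~\ref{prop:formula}. That proof therefore applies word for word,
with $a_r$ and $\tau_r$ in place of $e_{ij}$ and $\tau_{ij}$.
\end{proof}

\begin{thm}[Webster]\label{thm:strong}
The following are equivalent for an operator space $V$:
\begin{enumerate}
\item[(i)] $V$ has the strong operator approximation property.
\item[(ii)] For every operator space $W$, each completely compact map
$W\to V$ is a limit of finite rank maps in the completely bounded norm.
\end{enumerate}
\end{thm}

\begin{proof}
(i $\Rightarrow$ ii): Let $\varphi:W\to V$ be completely compact, and
represent $V$ on a Hilbert space $L$. Taking sums over all pairs $(k,w)$
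with $w$ in the unit ball of $M_k(W)$, set
\[
  H=\bigoplus_{(k,w)}\mathbb{C}^k,\qquad
  x=\bigoplus_{(k,w)}\varphi_k(w)\in\bdd(H\otimes L).
\]
Given $\varepsilon>0$, there are a finite dimensional $F\subseteq V$ and
matrices $z_{k,w}\in M_k(F)$ such that $z=\bigoplus z_{k,w}$ satisfies
$\|x-z\|\le\varepsilon$. Let $v_1,\dots,v_m$ be a basis of $F$. Its
coordinate functionals $g_j$ are completely bounded, so the operators
$b_j=\bigoplus(g_j)_k(z_{k,w})$ belong to $\bdd(H)$, and
$z=\sum_j b_j\otimes v_j$. It follows that $x\in\bdd(H)\mint V$. For
$\psi\in\fr(V,V)$, the $(k,w)$ block of $x-(\id\otimes\psi)(x)$ is
$(\varphi-\psi\circ\varphi)_k(w)$. Hence
$\dist(\varphi,\fr(W,V))\le\delta(x)=0$.

(ii $\Rightarrow$ i): Let $x\in\bdd(H)\mint V$. Put $z_0=0$, and for
$k\ge1$ choose $z_k\in\bdd(H)\otimes V$ with $\|x-z_k\|\le4^{-k}$. The
tensors $y_k=2^k(z_k-z_{k-1})$ satisfy
\[
  x=\sum_{k\ge1}2^{-k}y_k,\qquad \|y_k\|\to0,
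\]
and $y_k\in E_k\otimes V$ for some finite dimensional
$E_k\subseteq\bdd(H)$. Let $A$ be the $c_0$-direct sum of the $E_k$,
realized as block diagonal operators. Then $y=\bigoplus y_k$ belongs to
$A\mint V$. As a Banach space $A^*$ is the $\ell^1$-sum of the $E_k^*$, so
the projections onto the first $n$ summands satisfy the hypotheses of
Lemma~\ref{lem:general}. Since $\varphi_y$ is completely compact, (ii) and
that lemma give $\delta(y)=0$. Finally, for $\psi\in\fr(V,V)$,
\[
  \|x-(\id\otimes\psi)(x)\|
  \le\sum_{k\ge1}2^{-k}\|y_k-(\id\otimes\psi)(y_k)\|
  \le\|y-(\id\otimes\psi)(y)\|,
\]
and so $\delta(x)=0$.
\end{proof}

\end{document}
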